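\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}
\title{\bf All singular value correlation functions for products of\\ real and quaternion Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the product of $M$ independent rectangular Gaussian matrices with real, complex or quaternion entries. For complex entries the $N$ squared singular values are known to form a determinantal point process. Here we compute all their $k$-point correlation functions in the other two symmetry classes, for arbitrary $N$ and $M$. The result is a finite sum of Mellin--Barnes integrals in at most $2k$ variables. The matrix dimensions enter only through one product of Gamma functions and the range of summation. From it we obtain the limits of all correlation functions at the hard edge, and at the upper edge and in the bulk when $M$ is proportional to $N$. We also decide when the Pfaffian structure of a single matrix survives multiplication: for real and quaternion entries the singular values form a Pfaffian point process if and only if $M=1$ or $N\leq2$. No regularity of the kernel is assumed.
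\end{abstract}

\section{Introduction}

The classical ensembles of random matrix theory come in three symmetry classes, with real, complex or quaternion entries and Dyson index $\beta=1,2,4$. In each class all spectral correlation functions are known at finite matrix size. They are determinants for $\beta=2$ and Pfaffians for $\beta=1,4$, and most local limit laws were first identified from these expressions, see \cite{For}.

Products of random matrices describe systems built from successive layers, such as disordered wires, multiply scattered wireless channels and deep neural networks. Their exact theory is much less evenly developed. Akemann, Kieburg and Wei \cite{AKW} found the joint probability density function (jpdf) and all correlation functions of the singular values for products of square complex Gaussian matrices. Their derivation rests on the Harish-Chandra--Itzykson--Zuber integral, and they left the real and quaternion classes as an open problem.

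The purpose of this article is to solve that problem. We prove three results.
\begin{enumerate}
\item All $k$-point correlation functions, for $\beta=1,2,4$, any number $M$ of factors and any matrix sizes, are given by eqs.~\eqref{main} and \eqref{main2}. The number of integrations and summation indices is bounded in terms of $k$ alone.
\item The correlation functions converge at the hard edge, and in the critical regime where $M$ and the matrix size $N$ are proportional. The limits are given by the same formula, see eq.~\eqref{limit}.
\item For $\beta=1,4$, $M\geq2$ and $N\geq3$ there is no $2\times2$ matrix kernel whose Pfaffians are the correlation functions. Hence eq.~\eqref{main} cannot be brought into the form familiar from $M=1$.
\end{enumerate}

For complex matrices the solution of \cite{AKW} has been extended to rectangular factors \cite{AIK} and, with the spherical transform, to a large class of invariant ensembles \cite{KK}. The local limits are known at the hard edge \cite{KZ}, in the bulk and at the soft edge \cite{LWZ}, and in the critical regime \cite{ABK,LWW}.

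For $\beta=1,4$, Kieburg \cite{Kie} computed averages of products of characteristic polynomials. Correlation functions require ratios, which are not treated there. Ahn and Strahov \cite{AS} obtained joint densities for products of truncated orthogonal and symplectic matrices, including a special product of two factors that is Pfaffian. Mixed moments of integer order were studied by Ahn \cite{Ahn}. For real Gaussian factors, Gaussian fluctuations for $M\gg N$ were proved by Hanin and Paouris \cite{HP}, and the Airy limit for $M\ll N$ very recently by Liu and Zou \cite{LZ}. The latter point out that little beyond integer moments is known at the edge in the critical regime.

Our method combines spherical functions on matrix cones \cite{FK} with the Pieri rule. We borrow the use of the spherical transform from \cite{KK}. Expanding ratios of characteristic polynomials in Jack polynomials is familiar from the classical $\beta$-ensembles \cite{Mat,DL}, and the description by finitely many particles and holes from the Calogero--Sutherland model \cite{Ha}. Treating the Pfaffian property as an algebraic condition on finite sets goes back to Borodin and Rains \cite{BR}. A different algebraic obstruction has recently been used for $p$-adic matrices \cite{padic}.

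In section \ref{sjpdf} we give two representations of the jpdf. Section \ref{scorr} contains the computation of the correlation functions and of their limits. The Pfaffian question is settled in section \ref{spf}, and section \ref{sapp} gives a short application to the mutual information. We conclude in section \ref{sconc}. An estimate for spherical functions and an algebraic criterion are proved in two appendices.

\section{Joint distribution of the singular values}\label{sjpdf}

Throughout we write $\theta=\beta/2$ and $\alpha=1/\theta$. Let $\nu_0=0$, let $\nu_1,\ldots,\nu_M\geq0$ be integers, and let $X_l$ be independent real, complex or quaternion matrices of size $(N+\nu_l)\times(N+\nu_{l-1})$ with densities proportional to $\exp[-\Tr X_l^\dag X_l]$. We are interested in the eigenvalues $\lambda_1,\ldots,\lambda_N$ of
\begin{equation}
W=P_M^\dag P_M,\qquad P_l=X_lX_{l-1}\cdots X_1 .
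\end{equation}
For quaternion matrices $\Tr$ is the real part of the trace, and the determinant of a Hermitian matrix is the product of its eigenvalues, without Kramers doubling. The Vandermonde determinant is denoted by $\Delta$. For a vector $u$ we write $|u|$ for the sum of its components, and $u+c$ means that the number $c$ is added to each component.

Let $Y$ be positive definite of size $n$, and let $d_j(Y)$ be the quotient of its leading principal minors of orders $j$ and $j-1$. The spherical function is
\begin{equation}\label{phi}
\vp_s(Y)=\int d[U]\prod_{j=1}^n d_j(U^\dag YU)^{s_j-\theta(n-j)},\qquad s\in\C^n,
\end{equation}
with the normalised Haar measure on the orthogonal, unitary or unitary symplectic group. It depends only on the eigenvalues of $Y$, which we also use as its argument. We need the following classical facts \cite{FK,Hel}. The function $\vp_s$ is entire and symmetric in $s$, its modulus is at most $\vp_{\re s}$, and $\vp_{s+c}=(\det)^c\vp_s$. With $\rho_n=(\theta(n-1),\ldots,\theta,0)$ and a partition $\kappa$, the function $\vp_{\rho_n+\kappa}$ is the normalised Jack polynomial $\mathsf P_\kappa/\mathsf P_\kappa(1^n)$. For invertible $B$,
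\begin{equation}\label{fact}
\int d[U]\,\vp_s(B^\dag U^\dag YUB)=\vp_s(B^\dag B)\,\vp_s(Y).
\end{equation}
Spherical inversion of the Gamma integral of the cone gives, see \cite[Chapters VII and XIV]{FK} and \cite{DGR},
\begin{equation}\label{inv}
e^{-\Tr Y}=\int[ds]\,\mu_n(s)\,\vp_s(Y)\prod_{i=1}^n\Gamma(-s_i),\qquad
\mu_n(s)=\frac1{n!}\prod_{j=1}^n\frac{\Gamma(\theta)}{\Gamma(j\theta)}\prod_{i\neq j}\frac{\Gamma(s_i-s_j+\theta)}{\Gamma(s_i-s_j)} .
\end{equation}
Here $[ds]=\prod_ids_i/(2\pi i)$, and all $s_i$ run upwards along one vertical line in the left half-plane. A pair $i<j$ with $d=s_i-s_j$ contributes $-d\tan\pi d$, $-d^2$ or $d^2(d^2-1)$ to the last product, for $\beta=1,2,4$. Finally, for $s$ with distinct components, the Pieri rule reads \cite[Theorem 1, minuscule case]{vDE}
\begin{equation}\label{pieri}
\det(\eta+Y)\,\vp_s(Y)=\sum_{\eps\in\{0,1\}^n}\eta^{n-|\eps|}a_\eps(s)\,\vp_{s+\eps}(Y),\qquad
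a_\eps(s)=\prod_{i:\,\eps_i=1}\ \prod_{j:\,\eps_j=0}\frac{s_i-s_j+\theta}{s_i-s_j}.
\end{equation}

Let $X$ be an $(n+L)\times n$ Gaussian matrix, and let $Y$ be fixed of size $n+L$. We decompose $X=UT$, where $U$ consists of $n$ columns of a Haar matrix and $T$ is upper triangular and independent of $U$. The $T_{jj}^2$ are independent Gamma variables with parameters $\theta(n+L-j+1)$, and $d_j(X^\dag YX)=T_{jj}^2d_j(U^\dag YU)$. The law of $X^\dag YX$ is invariant under conjugation, so the group average in eq.~\eqref{phi} can be dropped under the expectation. For $\re s_i>-\theta(L+1)$ we obtain
\begin{equation}\label{bart}
\E\,\vp_s(X^\dag YX)=\vp_{(s+\theta L,\,\rho_L)}(Y)\prod_{i=1}^n\frac{\Gamma(s_i+\theta(L+1))}{\Gamma(\theta(L+i))}.
\end{equation}

Put $W_l=P_l^\dag P_l$ and $W_0=1$. Given $P_{l-1}$, the matrix $P_l$ is distributed as $XW_{l-1}^{1/2}$ with $X$ Gaussian of size $(N+\nu_l)\times N$. Eq.~\eqref{fact} and eq.~\eqref{bart} with $Y=1$ therefore give, for $\re s_j>-\theta$,
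\begin{equation}\label{transf}
\E\,\vp_s(W)=\prod_{j=1}^N\frac{w(s_j)}{w(\theta(j-1))},\qquad w(s)=\prod_{l=1}^M\Gamma(s+\theta(\nu_l+1)).
\end{equation}
By spherical inversion the jpdf of the $\lambda_j$ is
\begin{equation}\label{jpdf1}
\mathcal P(x)=\frac{|\Delta(x)|^\beta}{N!}\prod_{j=1}^N\frac{\Gamma(\theta)\,x_j^{-\theta(N-1)-1}}{\Gamma(j\theta)\,w(\theta(j-1))}
\int_{\re s_j=0}[ds]\,\mu_N(s)\,\vp_s(x^{-1})\prod_{j=1}^Nw(s_j).
\end{equation}
This is a Meijer $G$-function of matrix argument, which for $\beta=2$ is the determinant found in \cite{AKW,AIK}. So far everything is standard harmonic analysis. The difficulty lies in integrating out $N-k$ of the variables.

\subsection{A second form with auxiliary matrices}

The $W_l$ form a Markov chain with Wishart transition densities. With the invariant measure $d^*W=(\det W)^{-\theta(N-1)-1}d[W]$ and $W_M=\operatorname{diag}(x)$ this gives
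\begin{equation}\label{jpdf2}
\mathcal P(x)\propto|\Delta(x)|^\beta\prod_{j=1}^Nx_j^{\theta(\nu_M+1)-1}\int\prod_{l=1}^{M-1}d^*W_l\,(\det W_l)^{\theta(\nu_l-\nu_{l+1})}\exp\Big[-\sum_{l=1}^M\Tr W_{l-1}^{-1}W_l\Big].
\end{equation}
In particular $\mathcal P>0$ at distinct points. In section \ref{spf} we shall need its behaviour at large arguments.

Set $x_j=(ty_j)^M$, $Y=\operatorname{diag}(y)$ and $W_l=t^lY_l$. The exponent becomes $-t\mathcal S$, where $\mathcal S=\sum_l\Tr Y_{l-1}^{-1}Y_l$, $Y_0=1$ and $Y_M=Y^M$. Since $Y_l\leq\mathcal S\,Y_{l-1}$, the eigenvalues of all $Y_l^{\pm1}$ are bounded by a polynomial in $\mathcal S$. Thus $\mathcal S$ has compact sublevel sets and the integral converges. The critical point equations $Y_{l+1}=Y_lY_{l-1}^{-1}Y_l$ force $Y_l=Y_1^l$, so $Y_l=Y^l$ is the unique minimum.

Writing $Y_l=Y^{l/2}(1+H_l)Y^{l/2}$ with $H_0=H_M=0$, the quadratic part of $\mathcal S$ is
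\[
\sum_l\Tr\big(H_l^2Y-H_{l-1}Y^{1/2}H_lY^{1/2}\big).
\]
Each of the $\beta$ real components of an entry $i<j$ contributes a tridiagonal form of size $M-1$, with $y_i+y_j$ on the diagonal and $-\sqrt{y_iy_j}$ next to it. This form is positive definite with determinant $(y_i^M-y_j^M)/(y_i-y_j)$. The entry $(i,i)$ contributes $y_i$ times a fixed positive definite form. For distinct $y_j$ and $t\to\infty$, Laplace's method yields
\begin{equation}\label{MB}
\mathcal P\big((ty)^M\big)=c(t)\prod_{j}y_j^{c'}\Big(\prod_{i<j}g(y_i,y_j)+o(1)\Big),\qquad
g(y,z)=\big[(y-z)(y^M-z^M)\big]^\theta ,
\end{equation}
where $c(t)>0$ and $c'$ do not depend on $y$. This is the interaction of the Muttalib--Borodin $\beta$-ensembles \cite{FI}. For $\beta=2$ the connection was observed in \cite{FLZ}.

\section{Correlation functions of the singular values}\label{scorr}

The correlation functions are
\begin{equation}
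R_k(x_1,\ldots,x_k)=\frac{N!}{(N-k)!}\int dx_{k+1}\cdots dx_N\,\mathcal P(x),
\end{equation}
with $R_k=0$ for $k>N$. We fix $k$ and put
\begin{equation}
(p,q)=(2,1),\ (1,1),\ (1,2)\quad\text{for }\beta=1,2,4,\qquad n=pk,\qquad m=qk=\theta n .
\end{equation}
The reason for this choice is that $p$ factors $\det(\zeta+W)^{-\theta}$ cancel $q$ factors $\det(\zeta+W)$. We shall expand such ratios in spherical functions and average them with eq.~\eqref{transf}. Up to and including eq.~\eqref{main} we assume
\[
L=N-n\geq0 .
\]
For $\beta=2,4$ this covers all $k\leq N$.

\subsection{Ratios of characteristic polynomials}

Let $Z=\operatorname{diag}(z_1,\ldots,z_n)>0$ and let $X$ be Gaussian of size $N\times n$. For fixed $W$, the average of $\exp[-\Tr Z^{1/2}X^\dag WXZ^{1/2}]$ equals $\prod_i\det(1+z_iW)^{-\theta}$. We insert eq.~\eqref{inv}, use eqs.~\eqref{fact} and \eqref{bart}, and substitute $u=s+\theta L$:
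\begin{equation}\label{boson}
\prod_{i=1}^n\det(1+z_iW)^{-\theta}=\int[du]\,\mu_n(u)\,\vp_{u-\theta L}(z)\,\vp_{(u,\rho_L)}(W)\prod_{i=1}^n\frac{\Gamma(\theta L-u_i)\Gamma(u_i+\theta)}{\Gamma(\theta(L+i))}.
\end{equation}
The common real part of the $u_i$ lies in $(-\theta,\theta L)$. The bound of $\vp_s$ by $\vp_{\re s}$ and the exponential decay of the Gamma functions justify the exchange of integrals. They also allow us to move the contours to
\begin{equation}\label{cont}
\re u_i=\theta j_0+c_i,\qquad-\tfrac12<c_1<\cdots<c_n<0,\qquad j_0\in H=\{0,1,\ldots,L\},
\end{equation}
without crossing a pole. On these contours all denominators below stay away from zero.

We now multiply by $m$ characteristic polynomials $\det(\eta_b+W)$, one at a time, using eq.~\eqref{pieri}. The coefficient $a_\eps$ vanishes if a component is raised while another one, larger by $\theta$, is not. After $b$ steps the spectral parameter therefore has the form $(u^b,\rho_L+\kappa)$, where $\kappa$ is a partition with at most $b$ columns. We write its column lengths as $L-h^b_c$, so that the components of $\rho_L+\kappa$ are
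\[
\theta j+\#\{c:h_c^b\leq j\},\qquad j=0,\ldots,L-1 .
\]
Each step adds a vertical strip to $\kappa$. The terms of the expansion are thus labelled by \emph{paths} $(u^b,h^b)_{b=0}^m$, defined by
\begin{equation}\label{path}
u^0=u,\qquad u^b-u^{b-1}=\eps^b\in\{0,1\}^n,\qquad h^b\in H^b,\qquad h^b_c\leq h^{b-1}_c\leq h^b_{c+1}.
\end{equation}
The vector $h^0$ is empty. We also put
\begin{equation}
v^b_c=\theta h^b_c+c-1,\qquad e_b=|h^b|-|h^{b-1}|-|\eps^b| .
\end{equation}

Consider step $b$, and abbreviate $u=u^{b-1}$, $\eps=\eps^b$, $(h,v)=(h^{b-1},v^{b-1})$ and $(h',v')=(h^b,v^b)$. Use the conventions $h_0=0$ and $h_b=L$. For $c=1,\ldots,b$ the component $\theta j+c-1$ stays fixed when $h_{c-1}\leq j<h'_c$ and is raised when $h'_c\leq j<h_c$. Hence the power of $\eta_b$ is $n+e_b$. The Pieri coefficient splits into three parts.

The pairs inside $u$ give $a_\eps(u)$.

The pairs inside $\rho_L+\kappa$ give the Pieri coefficient of the normalised Jack polynomials in $L$ variables. If $\tilde\kappa$ is the new partition, this equals $\psi(v,v')\,\mathsf P_{\tilde\kappa}(1^L)/\mathsf P_\kappa(1^L)$. Here $\psi(v,v')$ is Macdonald's coefficient $\psi'_{\tilde\kappa/\kappa}$ \cite[VI.6 and VI.10]{Mac}, which in our variables reads
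\begin{equation}
\psi(v,v')=\prod_{1\leq i\leq j<b}\frac{\chi(v_j-v_i)\,\chi(v'_{j+1}-v'_i-1)}{\chi(v_j-v'_i)\,\chi(v'_{j+1}-v_i-1)},\qquad
\chi(y)=\frac{\Gamma(\alpha y+1)}{\Gamma(\alpha y+\alpha)} .
\end{equation}

The mixed pairs telescope along each of the arithmetic progressions just described. For a given $i$ they yield
\[
(u_i+\theta)\frac{\prod_{c<b}(u_i-v_c-1+\theta)}{\prod_{c\leq b}(u_i-v'_c+\theta)}\quad\text{if }\eps_i=1,\qquad
(\theta L+b-1-u_i)\frac{\prod_{c<b}(v_c-u_i)}{\prod_{c\leq b}(v'_c-u_i)}\quad\text{if }\eps_i=0 .
\]
In both cases the prefactor turns $\Gamma(\theta L+b-1-u_i^{b-1})\Gamma(u_i^{b-1}+\theta)$ into $\Gamma(\theta L+b-u^b_i)\Gamma(u_i^b+\theta)$. Apart from this and the quotient of Jack polynomials, the step has the weight
\begin{equation}\label{step}
\Theta_b=a_\eps(u)\,\psi(v,v')\prod_{i=1}^n(-1)^{\eps_i}\frac{\prod_{c<b}\big(v_c-u_i+(1-\theta)\eps_i\big)}{\prod_{c\leq b}\big(v'_c-u_i-\theta\eps_i\big)},
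\end{equation}
which does not depend on $N$.

It remains to collect the factors at the end of the path, where we drop the superscript $m$ on $h$ and $v$. Let $\Gamma_*(y)=c_*\theta^{\alpha y}\Gamma(\alpha y)$, with $c_*=2\sqrt\pi,\ 1,\ (8\pi)^{-1/4}$ for $\beta=1,2,4$. Then $\Gamma_*(y+\theta)=y\Gamma_*(y)$, and the duplication formula gives $\prod_{c=1}^m\Gamma_*(y+c-1)=\prod_{i=1}^n\Gamma(y+\theta(i-1))$. Consequently
\begin{equation}\label{poch}
[y]_\kappa\equiv\prod_{c=1}^m\prod_{j=h_c}^{L-1}(y+\theta j+c-1)=\frac{\prod_{i=1}^n\Gamma(y+\theta(L+i-1))}{\prod_{c=1}^m\Gamma_*(y+v_c)} .
\end{equation}
In eq.~\eqref{transf} the last $L$ components contribute $\prod_{l}[\theta(\nu_l+1)]_\kappa$, so that
\begin{equation}\label{endE}
\E\,\vp_{(u^m,\rho_L+\kappa)}(W)=\frac{\prod_{i=1}^nw(u_i^m)}{\prod_{c=1}^m\prod_{l=1}^M\Gamma_*(v_c+\theta(\nu_l+1))}.
\end{equation}
The quotients of Jack polynomials multiply to $\mathsf P_\kappa(1^L)=[\theta]_\kappa/\prod(\mathrm{arm}+\theta\,\mathrm{leg}+\theta)$, the product being over the boxes of $\kappa$ \cite[VI.10]{Mac}. Taken column by column, this product is
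\begin{equation}
\frac{\theta^{|\kappa|}}{D(v)}\prod_{c=1}^m\Gamma(N+1-\alpha-\alpha v_c),\qquad
D(v)=\prod_{c<d}\frac{\Gamma(\alpha(v_d-v_c)+1)}{\Gamma(\alpha(v_d-v_c)+1-\alpha)} .
\end{equation}
The $m$ numbers $N+1-\alpha-\alpha v_c$ add up to $|\kappa|+m+n(m-1)/2$. Together with eq.~\eqref{poch} this gives
\begin{equation}\label{endP}
\frac{\mathsf P_\kappa(1^L)}{\prod_{i=1}^n\Gamma(\theta(L+i))}=\frac{C_k\,D(v)}{\prod_{c=1}^m\Gamma_*(v_c+\theta)\Gamma_*(\theta N+\theta-1-v_c)},\qquad C_k=(c_*\theta)^m\theta^{n(m-1)/2}.
\end{equation}
Explicitly, $C_k=\pi^{k/2}2^{-k(k-1)},\ 1,\ \pi^{-k/2}2^{k^2}$ for $\beta=1,2,4$.

All factors that depend on the matrix dimensions now combine into
\begin{equation}\label{F}
F(u)=\Gamma(\theta N-u)\prod_{l=0}^M\Gamma(u+\theta(\nu_l+1))
\end{equation}
and $G(v)=\Gamma_*(\theta N+\theta-1-v)\prod_{l=0}^M\Gamma_*(v+\theta(\nu_l+1))$. By the duplication formula,
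\begin{equation}\label{G}
G(v)=F(v)F(v+\tfrac12)\quad(\beta=1),\qquad G(v)=F(v)\quad(\beta=2),\qquad G(v)G(v+1)=F(v)\quad(\beta=4).
\end{equation}
We define the weight of a path as
\begin{equation}\label{Omega}
\Omega=C_k\,D(v^m)\prod_{b=1}^m\Theta_b\ \frac{\prod_{i=1}^nF(u_i^m)}{\prod_{c=1}^mG(v_c^m)} .
\end{equation}
For $\beta=4$ the $2k$ integers $v_c^m$ alternate in parity, so every positive solution $G$ of eq.~\eqref{G} gives the same weight. Thus $\Omega$ is determined by $F$ in all three classes.

Setting $z_i=1/\zeta_i$ and combining eqs.~\eqref{boson}, \eqref{step}, \eqref{endE} and \eqref{endP}, we have shown for $\zeta_i>0$ that
\begin{equation}\label{ratio}
\E\left[\frac{\prod_{b=1}^m\det(\eta_b+W)}{\prod_{i=1}^n\det(\zeta_i+W)^{\theta}}\right]=\int[du]\,\mu_n(u)\,\vp_{u+m}(\zeta^{-1})\sum_{\rm paths}\Omega\prod_{b=1}^m\eta_b^{\,n+e_b}.
\end{equation}

\subsection{All correlation functions}

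We divide the $\zeta_i$ into $k$ groups of $p$ equal variables, whose values we call $\zeta_1,\ldots,\zeta_k$, and the $\eta_b$ into $k$ consecutive groups of size $q$. Accordingly we write
\begin{equation}
\Phi_u(z_1,\ldots,z_k)=\vp_u\big(\operatorname{diag}(z_11_p,\ldots,z_k1_p)\big),\qquad E_a=\sum_{b=q(a-1)+1}^{qa}e_b .
\end{equation}
For each $a$ we apply $q^{-1}\sum_b\eta_b\partial_{\eta_b}-n-j$ to eq.~\eqref{ratio}, where the sum runs over the $a$-th group and $j$ is any constant. Then we set the $\eta_b$ of this group equal to $\zeta_a$. The determinants cancel, and since $qn=pm$ we are left with
\begin{equation}\label{resolv}
\E\prod_{a=1}^k\Big(\sum_{r=1}^N\frac{\zeta_a}{\zeta_a+\lambda_r}-n-j\Big)=\int[du]\,\mu_n(u)\,\Phi_u(\zeta^{-1})\sum_{\rm paths}\Omega\prod_{a=1}^k\Big(\frac{E_a}q-j\Big)\zeta_a^{E_a}.
\end{equation}

We need the boundary values on the negative axis, with different $\zeta_a$ approaching it from different sides. Appendix \ref{appA} shows that $\Phi_u$ is holomorphic for $|\arg z_a|<\pi$, and that it extends holomorphically across the boundary wherever the moduli of the $z_a$ are distinct. For bounded $\re u$ and every $\delta>0$ it satisfies
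\begin{equation}\label{bound}
|\Phi_u(z)|\leq C_\delta\,e^{(\pi+\delta)\|u\|},\qquad\|u\|=\sum_i|\im u_i| .
\end{equation}
This bound is locally uniform in the open domain. It is also uniform for $z_a=e^{\pm i\omega}/x_a$ with $0\leq\omega\leq\pi$ and $x$ in a compact set of distinct positive points.

On the contours, $F$ decays like $e^{-(M+2)\pi|\im u|/2}$ up to a power, while $\mu_n$ and the $\Theta_b$ grow at most polynomially. So eq.~\eqref{resolv} holds for $|\arg\zeta_a|<\pi$. Moreover, for $\zeta_a=x_ae^{i\sigma_a\omega}$ with $\sigma_a=\pm1$ and distinct $x_a$, we may let $\omega\uparrow\pi$ under the integral, locally uniformly in $x$. Let us define the total jump
\begin{equation}\label{J}
J_u(x)=\sum_{\sigma\in\{\pm1\}^k}\frac{\sigma_1\cdots\sigma_k}{(2\pi i)^k}\ \Phi_u\Big(\frac{e^{-i\pi\sigma_1}}{x_1},\ldots,\frac{e^{-i\pi\sigma_k}}{x_k}\Big).
\end{equation}
It depends only on $\beta$ and $k$. Eq.~\eqref{euler} represents it by Euler integrals.

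On the left of eq.~\eqref{resolv} the same alternating sum removes the constant $n+j$. It replaces $\zeta_a/(\zeta_a+\lambda_r)$ by
\[
\frac1{2\pi}\,\frac{\sin\omega}{\cosh\ln(x_a/\lambda_r)+\cos\omega}.
\]
As a function of $\ln x_a$ this is positive, has mass $\omega/\pi$, and concentrates at $\ln\lambda_r$ when $\omega\uparrow\pi$. Terms with a repeated index $r$ concentrate on the diagonals $x_a=x_b$. Away from the diagonals the left-hand side therefore converges weakly to $x_1\cdots x_kR_k(x)$. We arrive at the following.

\medskip\noindent
{\bf First main result.} {\it Let $\beta\in\{1,2,4\}$, $M\geq1$ and $pk\leq N$. Away from the diagonals $R_k$ has a continuous version, given by
\begin{equation}\label{main}
x_1\cdots x_k\,R_k(x)=\mathcal R_k[F,H](x)\equiv\int[du]\,\mu_n(u)\,J_u(x)\sum_{\rm paths}\Omega\prod_{a=1}^k\frac{E_a}{q}\,(-x_a)^{E_a}.
\end{equation}
The contours, paths and weights are those of eqs.~\eqref{cont}, \eqref{path} and \eqref{Omega}, with $F$ from eq.~\eqref{F}. Each term converges absolutely. The prefactors $E_a/q$ may be replaced by $E_a/q-j$ for any constant $j$.

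In the remaining case $\beta=1$, $k\leq N<2k$, put $L'=2k-N$ and $\tilde u=(u_1,\ldots,u_N,-\frac12,-1,\ldots,-\frac{L'}2)$. Then
\begin{align}
x_1\cdots x_k\,R_k(x)={}&\int[du]\,\mu_N(u)\,J_{\tilde u}(x)\prod_{i=1}^N\frac{\Gamma(-u_i)\,\Gamma\big(u_i+\frac{L'+1}2\big)}{\Gamma\big(\frac{L'+i}2\big)\,w\big(\frac{i-1}2\big)}\nonumber\\
&\times\sum_{\eps^1,\ldots,\eps^k\in\{0,1\}^N}\ \prod_{b=1}^ka_{\eps^b}(u^{b-1})\,E_b\,(-x_b)^{E_b}\prod_{i=1}^Nw(u_i^k),\label{main2}
\end{align}
where now $\re u_i=c_i$, $u^b=u+\eps^1+\cdots+\eps^b$ and $E_b=-L'-|\eps^b|$.}

\medskip
To prove eq.~\eqref{main2}, note that the left-hand side of eq.~\eqref{boson} is symmetric under the exchange of $Z$ and $W$. For $N<n$ we use that equation with their roles exchanged. After multiplication by $\prod_iz_i^{\theta N}$ its integrand contains $\vp_{\tilde u+m}(z)\vp_u(W)$ and the Gamma functions displayed in eq.~\eqref{main2}. We apply eq.~\eqref{pieri} $k$ times, which produces the powers $\eta_b^{n+E_b}$, and average with eq.~\eqref{transf}. The decay along the contours is the same as before, and so are the differentiation and the passage to the boundary.

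For integer $\theta$ the jump simplifies. In Harish-Chandra's expansion \cite[Chapter IV]{Hel}, each term of $\vp_u(z)$ for $z_1>\cdots>z_k$ is $\prod_az_a^{u_{\tau(a)}-\theta(k-a)}$, for a permutation $\tau$, times a power series in the ratios $z_{a+1}/z_a$. All terms acquire the same product of sines, and hence
\begin{equation}
J_u(x)=(-1)^{k+\theta k(k-1)/2}\ \vp_u(x^{-1})\prod_{i=1}^k\frac{\sin\pi u_i}{\pi},\qquad\beta=2,4 .
\end{equation}

\subsection{Spectral density and large-$N$ limits}

For $k=1$ and $\beta=2$ a path is a pair $(\eps,h)$. Shifting $u$ by one unit in the term $\eps=1$ gives
\[
xR_1(x)=\sum_{h=0}^{N-1}\int\frac{du}{2\pi i}\,\frac{\sin\pi(u-h)}{\pi(u-h)}\,\frac{F(u)}{F(h)}\,x^{h-u},
\]
which is the known density in the form that follows from \cite{KZ}. For real matrices and $N\geq2$ we have $\Phi_u(z)=z^{u_1+u_2-1/2}$, and eq.~\eqref{main} becomes
\begin{align}
xR_1(x)={}&-2\sum_{h=0}^{N-2}\ \sum_{\eps_1,\eps_2=0}^1\frac{(-1)^h(h-\eps_1-\eps_2)\,x^{h+1/2}}{F(\frac h2)F(\frac{h+1}2)}\int[du]\Big(u_1-u_2+\frac{\eps_1-\eps_2}2\Big)\nonumber\\
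&\times\tan\pi(u_1-u_2)\,\cos\pi(u_1+u_2)\prod_{i=1}^2\frac{x^{-u_i-\eps_i}F(u_i+\eps_i)}{2u_i+\eps_i-h}.
\end{align}

We return to general $k$. Eq.~\eqref{main} behaves simply under three operations. First, multiplying $F$ by a positive constant has no effect. Second, each term is homogeneous in $x$ of degree $\alpha|v^m|-|u^m|+(n-m)/2$. Replacing $F(u)$ by $\Lambda^{-u}F(u)$ multiplies $G(v)$ by $\Lambda^{-\alpha v-(\alpha-1)/2}$, and is therefore the same as replacing $x$ by $\Lambda x$. Third, for integer $j$ the shift $(u,h)\to(u+\theta j,h+j)$ preserves $\mu_n$, $D$ and $\Theta_b$. It adds $qj$ to $E_a$ and multiplies $J_u$ by $\prod_a(-x_a)^{-qj}$. Using the freedom to subtract $j$ from $E_a/q$, we conclude that
\begin{equation}\label{resc}
x_1\cdots x_k\,\Lambda^kR_k(\Lambda x)=\mathcal R_k[\tilde F,H-j](x),\qquad\tilde F(u)={\rm const}\cdot\Lambda^{-u}F(u+\theta j).
\end{equation}
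Scaling limits thus reduce to the asymptotics of one function of one variable. Let
\[
\Lambda_j=\exp\Big[(M+1)\frac{\Gamma'}{\Gamma}\big(\theta(j+1)\big)\Big].
\]
We consider three regimes as $N\to\infty$. At the \emph{hard edge}, $M\geq2$ and the $\nu_l$ are fixed, and $j=0$. In the two \emph{critical} regimes the matrices are square and $M/j\to\gamma\in(0,\infty)$. At the critical edge $j=N$, and in the critical bulk both $j$ and $N-j$ tend to infinity. With a suitable constant in eq.~\eqref{resc}, Stirling's formula gives $\tilde F\to F_\infty$ pointwise, as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c}
&\Lambda&F_\infty(u)&H_\infty&j_0\\\hline
\text{hard edge}&1/(\theta N)&\prod_{l=0}^M\Gamma(u+\theta(\nu_l+1))&\{0,1,2,\ldots\}&0\\
\text{critical edge}&\Lambda_N&\Gamma(-u)\,e^{\gamma u^2/\beta}&\{\ldots,-n-1,-n\}&-n\\
\text{critical bulk}&\Lambda_j/(\theta(N-j))&e^{\gamma u^2/\beta}&\mathbb Z&0
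\end{array}
\]
Here $H_\infty$ is the limit of $H-j$, and $j_0$ fixes the contours \eqref{cont} after the shift. To apply dominated convergence we need two estimates.

The first concerns the integrals. From $|\Gamma(y+i\tau)/\Gamma(y)|^2=\prod_{r\geq0}(1+\tau^2/(y+r)^2)^{-1}$, keeping the factors with $r\leq y+|\tau|$, we get
\[
|\Gamma(y+i\tau)|\leq\Gamma(y)\exp\Big[-\frac{\tau^2}{16(y+|\tau|)}\Big],\qquad y>0 .
\]
We bound the first factor of eq.~\eqref{F} by its value at the real part. At the hard edge the other $M+1\geq3$ factors do not depend on $N$. In the critical regimes we apply the last inequality $M+1$ times, with $y=O(M)$. In all cases $|\tilde F(u)|\leq Ce^{-4|\im u|}$ on the finitely many vertical lines that occur, uniformly for large $N$. This outweighs the growth in eq.~\eqref{bound}.

The second concerns the sums. Let $\tilde G$ belong to $\tilde F$ by eq.~\eqref{G}, normalised at one lattice point if $\beta=4$, so that it converges pointwise. In all three classes
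\[
\frac{\tilde G(v+\theta)}{\tilde G(v)}=\frac{\tilde F(v+1)}{\tilde F(v)}=\frac{\prod_{l=0}^M(v+\theta(j+\nu_l+1))}{\Lambda\,(\theta(N-j)-v-1)} .
\]
This quotient increases with $v$ on the range of summation. Its pointwise limit tends to $\infty$ as $v\to\infty$ and to $0$ as $v\to-\infty$, whenever $H_\infty$ is unbounded in that direction. By monotonicity, $1/\tilde G(v)\leq C_Ae^{-A|v|}$ for every $A$, uniformly for large $N$.

All entries of $h^1,\ldots,h^m$ lie between $h^m_1$ and $h^m_m$. So the number of paths with given $h^m$, and the factors $D$, $\Theta_b$ and $E_a$, are polynomially bounded in $u$ and $h^m$. The powers $x_a^{E_a}$ grow at most exponentially in $h^m$. Dominated convergence now gives the limit.

\medskip\noindent
{\bf Second main result.} {\it In each of the three regimes, for $\beta=1,2,4$ and every $k$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\Lambda^kR_k(\Lambda x_1,\ldots,\Lambda x_k)=\frac{\mathcal R_k[F_\infty,H_\infty](x)}{x_1\cdots x_k},
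\end{equation}
uniformly on compact sets of distinct positive points. The sums and integrals on the right converge absolutely.}

\medskip
For $\beta=1,4$ these are the counterparts of the Meijer $G$-kernel of \cite{KZ} and of the critical kernels of \cite{ABK,LWW}.

\section{Existence of a Pfaffian kernel}\label{spf}

We call the process Pfaffian if there is a complex $2\times2$ matrix function $A(x,y)=-A(y,x)^T$ such that
\begin{equation}\label{pf}
R_k(x_1,\ldots,x_k)=\Pf\,[A(x_a,x_b)]_{a,b=1}^k
\end{equation}
for all $k\geq1$ and almost all $x$. Nothing else is assumed about $A$. Determinantal processes are a special case.

\medskip\noindent
{\bf Third main result.} {\it For $\beta=1,4$ and arbitrary $\nu_l\geq0$, the squared singular values of $P_M$ form a Pfaffian process if and only if $M=1$ or $N\leq2$.}

\medskip
The case $M=1$ is classical \cite[Chapter 6]{For}. For $N\leq2$ we can take
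\[
A(x,y)=\begin{pmatrix}y-x&R_1(y)\\-R_1(x)&R_2(x,y)/(x-y)\end{pmatrix},
\]
with the last entry set to zero for $x=y$. Direct expansion gives $R_1$ and $R_2$. The first rows of the blocks depend affinely on $x$, so any three of them are linearly dependent, and the higher Pfaffians vanish.

For the converse we use a criterion proved in appendix \ref{appB}. Let $f(x,y,z)$ be a symmetric function on a finite set $S$ that vanishes when two arguments agree. We also regard it as a trilinear form on $\C^S$. Given an integer $r_0\geq17$, consider two conditions.
\begin{itemize}
\item[(a)] $\det[f(x,y,z)]_{y\in Y,z\in Z}\neq0$ whenever $\{x\},Y,Z\subset S$ are disjoint and $Y$ and $Z$ have seven points each.
\item[(b)] For no $S'\subset S$ with $r_0$ points does $f$ vanish identically on a subspace of $\C^{S'}$ of codimension at most three.
\end{itemize}
The criterion is this. {\it If $S$ is large enough in terms of $r_0$ and $f$ satisfies (a) and (b), then there is no skew-symmetric matrix $A$, with $2\times2$ blocks indexed by $S$, whose principal submatrices $A_I$ satisfy}
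\begin{equation}\label{three}
\Pf A_I\neq0\quad(\#I=2),\qquad\Pf A_I=f(I)\neq0\quad(\#I=3),\qquad\Pf A_I=0\quad(\#I\geq4).
\end{equation}

The failure of (a) or of (b) is a closed algebraic condition on $f$. For (b) this holds because the Grassmannian is projective. Both conditions are also unchanged when $f$ is multiplied by $c(x)c(y)c(z)$ with $c$ nowhere zero.

Let $M\geq2$. We claim that, for a suitable $r_0$, the function
\[
f_\infty(x,y,z)=g(x,y)\,g(y,z)\,g(z,x)
\]
from eq.~\eqref{MB} satisfies (a) and (b) for almost every set $S\subset(0,\infty)$ of given size. For each ordering of the points its values are real analytic in them. It thus suffices to show that $\det[g(y_i,z_j)]_{i,j=1}^7$ does not vanish identically for any ordering, and to exhibit one set $S'$ with the property in (b). That property persists when points are added, so we can then arrange $r_0\geq17$.

\emph{Quaternion matrices.} Here $g=(y-z)^2(y^M-z^M)^2$ is a homogeneous polynomial with seven monomials for $M=2$ and nine for $M\geq3$. As a kernel it has rank at least seven, which gives (a).

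For (b), take nine distinct points $1+\delta\xi_i$ and let $\delta\to0$. After rescaling, $f_\infty$ tends to $\Delta(\xi,\xi',\xi'')^4$, so it is enough to treat this limit. A Vandermonde change of basis turns it into the form on $\C^9$ given by the coefficients of $\Delta^4$, with basis vectors labelled by the exponents $0,\ldots,8$. By homogeneity, the set of six-dimensional subspaces on which this form vanishes is invariant under scaling the $j$-th basis vector by $\tau^j$. It is also closed. If it were not empty, the limit $\tau\to0$ would produce a coordinate subspace in it. However, the monomials with exponents
\[
(4,4,4),\quad(7,5,0),\quad(8,2,2),\quad(6,3,3)
\]
have the coefficients $90$, $-4$, $6$ and $48$, and no two of them share an exponent. Removing three basis vectors cannot remove all four.

\emph{Real matrices.} Here $g=|y-z|\sqrt{Q(y,z)}$ with $Q=(y^M-z^M)/(y-z)$. The polynomials $Q(y_i,z_j)$ are nonconstant, squarefree and pairwise coprime. Products of different sets of their square roots are therefore linearly independent over the rational functions. The terms of the determinant cannot cancel, which gives (a).

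For (b), fix distinct $y_1,\ldots,y_4\in(0,1)$. For the same reason the four functions $g(y_i,\cdot)$ are linearly independent on $(1,\infty)$. For $0\neq c\in\C^4$ the kernel
\[
f_c(y,z)=\sum_{i=1}^4c_if_\infty(y_i,y,z)
\]
on $(1,\infty)^2$ is thus $|y-z|$ times a nonzero analytic function. For generic $z$ it fails to be analytic in $y$ exactly at $y=z$, so it has infinite rank. By compactness of the projective space of the $c$, there is a finite set $S'$ containing the $y_i$ on which every $f_c$ has rank at least seven. Suppose that $f_\infty$ vanished on a subspace of $\C^{S'}$ of codimension at most three. This subspace contains some $c\neq0$ supported on $y_1,\ldots,y_4$. The bilinear form $f_c$ vanishes on the subspace and so has rank at most six, a contradiction. The claim is proved.

Now suppose that eq.~\eqref{pf} holds with $M\geq2$ and $N\geq3$. Choose a large set $S$ and a further set $S_0$ of $N-3$ points. For almost every choice, $f_\infty$ satisfies (a) and (b) on $S$, and eq.~\eqref{pf} holds on all subsets of $\{(ty)^M:y\in S\cup S_0\}$ for all positive integers $t$. Take the Schur complement of the kernel matrix with respect to the points coming from $S_0$. Its principal Pfaffians are $R_{N-3+\#I}/R_{N-3}$, with $R_0=1$. They are positive for $\#I\leq3$ and zero otherwise, so eq.~\eqref{three} holds with some function $f_t$. By eq.~\eqref{MB}, $f_t$ converges to $f_\infty$ after multiplication by suitable factors $c_t(x)c_t(y)c_t(z)$. Hence $f_t$ satisfies (a) and (b) for large $t$. This contradicts the criterion and completes the proof.

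\section{Application to the mutual information}\label{sapp}

In the multi-layered channel considered in \cite{AKW} the mutual information is proportional to $\mathcal I=\ln\det(1+zW)$, where $z>0$ is the rescaled signal-to-noise ratio. Since
\[
\mathcal I=\int_{1/z}^\infty\frac{d\zeta}\zeta\Big(N-\sum_{r=1}^N\frac\zeta{\zeta+\lambda_r}\Big),
\]
its $k$-th moment follows in all three classes by integrating eq.~\eqref{resolv} with $j=L$, for $pk\leq N$. No analytic continuation is needed for this. Averaging eq.~\eqref{boson} at equal arguments gives in addition, for $1\leq n\leq N$ and $L=N-n$,
\begin{equation}
\E\,e^{-\theta n\mathcal I}=\int[du]\,\mu_n(u)\prod_{i=1}^nz^{u_i-\theta(L+i-1)}\,\frac{\Gamma(\theta L-u_i)\,\Gamma(u_i+\theta)\,w(u_i)}{\Gamma(\theta(L+i))\,w(\theta(L+i-1))}.
\end{equation}
By Markov's inequality, $e^{\theta nr}$ times this integral bounds the outage probability $\mathbb P(\mathcal I\leq r)$.

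\section{Conclusions and open problems}\label{sconc}

We have extended the computation of all singular value correlation functions of Gaussian matrix products from complex to real and quaternion entries. Except for $M=1$ or $N\leq2$ these correlation functions are not Pfaffians. They are instead the values of one functional $\mathcal R_k$, which depends only on $\beta$ and $k$, at a single function $F$ and an interval $H$. The same functional describes the hard edge and the critical edge and bulk.

Several questions remain. The number of terms in $\mathcal R_k$ grows quickly with $k$, and our estimates are not uniform in $k$ or near the diagonals. We have therefore proved convergence of the correlation functions, but not of gap probabilities. The argument of section \ref{spf} uses that the number of particles is finite. We expect that the limiting correlation functions are not Pfaffian either, but have not shown this. Finally, the joint correlations between $X_1$ and $P_M$, which were also found in \cite{AKW} for $\beta=2$, are not covered here.

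\appendix

\section{Analytic continuation of spherical functions}\label{appA}

In this appendix we prove eq.~\eqref{bound} and the statements preceding it. The real part of $s$ is kept in a bounded set.

We start from the symmetry formula \cite[Chapter IV, Lemma 4.4]{Hel}, which in our notation gives
\begin{equation}
\vp_s(Z)=\int d[U]\prod_{j=1}^nd_j(U^\dag Z^{1/2}U)^{s_j-\theta(n-j)}\,d_j(U^\dag Z^{-1/2}U)^{\theta(j-1)-s_j}.
\end{equation}
Let $Z$ be diagonal with $|\arg z_i|\leq\omega<\pi$. The numerical range of $U^\dag Z^{\pm1/2}U$ lies in the sector $|\arg|\leq\omega/2$ and avoids zero. Each $d_j$ is a Schur complement, and thus a value of the quadratic form of this matrix at a nonzero vector. So it is nonzero and lies in the same sector. For $\beta=4$ we use the complex $2n\times2n$ representation, in which the $2\times2$ Schur complements are self-dual and hence scalar. Since the group is compact, $\vp_s$ is holomorphic for $|\arg z_i|<\pi$, and locally uniformly
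\begin{equation}\label{b1}
|\vp_s(z)|\leq Ce^{\omega\|s\|}.
\end{equation}

To cross the boundary we use the law of the eigenvalues $y$ of the $(n-1)\times(n-1)$ corner of $U^\dag ZU$, see \cite{Ner}. For $z_1<\cdots<z_n$ it turns eq.~\eqref{phi} into the recursion
\begin{equation}\label{euler}
\vp_s(z)=\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\prod_iz_i^{s_n}\int_{z_j<y_j<z_{j+1}}dy\ \frac{\Delta(y)\prod_{i,j}|z_i-y_j|^{\theta-1}}{\Delta(z)^{2\theta-1}}\ \vp_{(s_1,\ldots,s_{n-1})-s_n-\theta}(y).
\end{equation}
Write $z_j=e^{\xi_j}$ and $\ln y_j=(1-t_j)\xi_j+t_j\xi_{j+1}$ with $0<t_j<1$, and remove the absolute values using the ordering. Now let $\xi$ be complex and bounded, with all increments $\xi_{j+1}-\xi_j$ in a fixed sector $\Sigma=\{d\neq0:|\arg d|\leq\omega_0\}$, where $\omega_0<\pi/2$. The increments of $\ln y$ lie in $\Sigma$ as well.

Every difference in eq.~\eqref{euler} has the form $e^a(1-e^{-d})$ with $d\in\Sigma$ bounded. Its powers are therefore holomorphic. Its modulus is comparable, from above and below, to the value obtained by replacing $\xi$ by $\re\xi$. The same is true for the Jacobians $dy_j/dt_j$. So the normalised integral kernel is dominated by a constant times a probability density. By induction on $n$, the function $\vp_s$ is holomorphic in the tube $\re\xi_1<\cdots<\re\xi_n$, and for the $\xi$ considered
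\begin{equation}\label{b2}
|\vp_s(e^\xi)|\leq Ce^{C\|s\|}.
\end{equation}
The constants do not depend on how small the increments are. For $p=2$ we may thus insert $(\xi_1,\xi_1+\epsilon,\ldots,\xi_k,\xi_k+\epsilon)$ and let $\epsilon\downarrow0$. The limit exists for real $\xi$. By Vitali's theorem $\Phi_s$ is holomorphic in the tube $\re\xi_1<\cdots<\re\xi_k$ and obeys eq.~\eqref{b2} there, locally uniformly. Other orderings follow by symmetry.

It remains to combine the two bounds. Fix distinct $x_a>0$ and signs $\sigma_a$, and consider $\Phi_s$ at $z_a=e^{-i\sigma_a\omega}/x_a$ as a function of complex $\omega$. It is holomorphic in a strip $|\im\omega|\leq r$, with $r>0$ locally uniform in $x$. Take the half-disc of radius $r$ with centre $\pi-\epsilon$ that lies to the right of its centre. On its diameter eq.~\eqref{b1} gives the bound $C_\epsilon e^{\pi\|s\|}$. On its arc eq.~\eqref{b2} holds, with constants independent of $\epsilon$. Seen from $[\pi-\epsilon,\pi]$, the arc has harmonic measure $O(\epsilon/r)$. The two-constants theorem gives the bound $C_\epsilon e^{(\pi+O(\epsilon))\|s\|}$ on this interval. Together with eq.~\eqref{b1} this proves eq.~\eqref{bound}.

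\section{An obstruction for three-particle Pfaffian processes}\label{appB}

Here we prove the criterion of section \ref{spf}. We use three published results. Let $\JJ=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\emph{Dyson's formula} \cite{Dys}. A skew-symmetric matrix with $2\times2$ blocks $\JJ K(x,y)$ has the Pfaffian
\begin{equation}\label{dyson}
\sum_{\tau}\operatorname{sgn}\tau\prod_{\text{cycles }(x_1\ldots x_r)\text{ of }\tau}\tfrac12\Tr K(x_1,x_2)\cdots K(x_r,x_1),
\end{equation}
where $\tau$ runs over the permutations of the index set.

\emph{The K\H{o}v\'ari--S\'os--Tur\'an theorem} \cite{KST}. If $\#S=r$, a subset of $S\times S$ that contains no product of two sets of seven points has $O(r^{2-1/7})$ elements.

\emph{Lov\'asz's theorem} \cite{Lov}. For a finite family of two-dimensional subspaces $V_x$ of a vector space, the largest number of them whose sum is direct equals the minimum of
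\begin{equation}\label{lov}
d+\sum_id_i,\qquad d=\dim\mathcal L,\qquad d_i=\Big\lfloor\tfrac12\Big(\dim\big(\mathcal L+\textstyle\sum_{x\in S_i}V_x\big)-d\Big)\Big\rfloor,
\end{equation}
over all subspaces $\mathcal L$ and all partitions of the family into classes $S_i$.

Assume (a), (b) and eq.~\eqref{three}. We view $A$ as a skew form on $\bigoplus_xV_x$, with $V_x=\C^2$. A change of basis in the planes $V_x$ only multiplies $f$ by nonzero one-point factors.

The following observation will be used twice. Suppose that $V_x$ and all $V_y,V_z$ with $y\in Y$, $z\in Z$ are mapped to one six-dimensional symplectic space, so that $A$ is preserved on each $V_x\oplus V_y\oplus V_z$. Then $f(x,y,z)$ is a fixed multiple of the determinant of the images of the six basis vectors. As a function of $(y,z)$ it is a bilinear pairing on $\bigwedge^2(\C^6/V_x)$. It has rank at most six, which contradicts (a).

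\medskip\noindent
\emph{Step 1: conditioning on two points.} Let $U\subset S$ have two points and let $o\notin U$. The Schur complement $B$ of $A_U$ has nonzero Pfaffians on single points and zero Pfaffians on all larger sets. In particular $\det B(x,y)=\Pf B(x,x)\Pf B(y,y)\neq0$. We can therefore choose bases in which $K=\JJ^{-1}B$ satisfies
\[
K(x,x)=K(o,x)=1,\qquad\det K(x,y)=1,\qquad K(y,x)=K(x,y)^{-1}.
\]
By eq.~\eqref{dyson} for three points, the product of the $K$ around any triangle has trace $2$. Triangles through $o$ show that each $K(x,y)-1$ is nilpotent.

For distinct $x,y,z\notin U\cup\{o\}$ put $a=K(x,y)-1$, $b=K(y,z)-1$ and $c=K(z,x)-1$. Eq.~\eqref{dyson} for $\{o,x,y,z\}$, and then for $\{x,y,z\}$, gives
\begin{equation}\label{abc}
\Tr(ab+bc+ca)=0,\qquad\Tr abc=0 .
\end{equation}

\medskip\noindent
\emph{Step 2: removing coincidences.} Call $(U,o,z,y,x)$ bad if $K(y,x)=K(y,z)$. Here $x,y,z\notin U$ are distinct and $x,y\neq o$, while $z=o$ is allowed.

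Fix $U,o,z$, and suppose that all $(y,x)\in Y\times X$ are bad, for two sets $Y$ and $X$ of seven points. These sets are disjoint, and $K(y,x)=k_y$ depends on $y$ only. Let $\Pi$ be the $A$-orthogonal projection onto $V_U=\bigoplus_{u\in U}V_u$, so that $A(\xi,\eta)=A(\Pi\xi,\Pi\eta)+B(\xi,\eta)$. Map $\xi\in V_y$ to $(\Pi\xi,k_y^{-1}\xi)$ and $\eta\in V_x$ to $(\Pi\eta,\eta)$ in $V_U\oplus\C^2$, equipped with the form $A_U\oplus\JJ$. Since $\det k_y=1$, this preserves $A$ on each $V_U\oplus V_y\oplus V_x$. The observation above, applied with a point of $U$, contradicts (a).

By the K\H{o}v\'ari--S\'os--Tur\'an theorem, the bad tuples make up a fraction $O(r^{-1/7})$ of all tuples, where $r=\#S$. This holds separately for $z=o$ and $z\neq o$. For fixed $r_0$, a uniformly chosen subset of $r_0$ points thus contains a bad tuple with probability $O(r^{-1/7})$. For large $r$ we can fix such a subset $S'$ that contains none, and we restrict $A$ to it.

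\medskip\noindent
\emph{Step 3: any four planes are dependent.} Take $U$ and $o$ in $S'$. The absence of bad tuples says that $a,b,c$ and their pairwise sums are nonzero; for instance, $a+b=K(y,z)-K(y,x)$.

A nilpotent complex $2\times2$ matrix has the form $\xi\xi^T\JJ$. If $a,b,c$ correspond to $\xi_1,\xi_2,\xi_3$ and $[ij]=\xi_i^T\JJ\xi_j$, then $\Tr ab=-[12]^2$ and $\Tr abc=[12][23][31]$. By eq.~\eqref{abc} two of the three matrices are proportional, say $a$ and $b$. Then $\Tr(a+b)c=0$, and since $a+b\neq0$, also $c$ is proportional to them.

This holds for every triangle. Hence all $K(x,y)$ with $x,y\in S'\setminus U$ fix a common vector $\xi\neq0$. For $x\neq o$, the difference of the copies of $\xi$ in $V_x$ and $V_o$ lies in the kernel of $B$. So $A_{S'}$ has a nonzero null vector supported on $U\cup\{o,x\}$.

These four points were arbitrary. In the quotient by $\ker A_{S'}$, no four of the planes $V_x$ have a direct sum. Any three do, because $f\neq0$. Lov\'asz's theorem provides a subspace $\mathcal L$ and a partition with $d+\sum_id_i=3$.

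\medskip\noindent
\emph{Step 4: the case $d\leq2$.} A plane in a class with $d_i=0$ meets $\mathcal L$ nontrivially. There are at most two such planes, since any three planes have a direct sum. A class with $d_i\geq1$ and $d+d_i\leq2$ spans at most $d+2d_i+1\leq5$ dimensions, so it contains at most two planes. At most three classes have $d_i\geq1$.

As $r_0\geq17$, some class must have $d+d_i=3$. All other classes then have $d_i=0$, so this class has at least $15$ points. It spans at most seven dimensions, and a skew form on such a space has rank at most six. The observation above again contradicts (a).

\medskip\noindent
\emph{Step 5: the case $d=3$.} Now every plane meets $\mathcal L$, and we choose a basis $\xi_x,\eta_x$ of $V_x$ with $\xi_x\in\mathcal L$. Since $\mathcal L$ has odd dimension, it has a basis $\ell_1,\ell_2,\ell_3$ with $A(\ell_1,\mathcal L)=0$. The Pfaffian of the Gram matrix of six vectors is an alternating multilinear function of them. Up to a fixed sign, $f(x,y,z)$ is therefore $\det(\xi_x,\xi_y,\xi_z)$ times the Pfaffian for the vectors $\ell_1,\ell_2,\ell_3,\eta_x,\eta_y,\eta_z$. Expanding the latter along $\ell_1$ gives
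\[
f(x,y,z)=\det(\xi_x,\xi_y,\xi_z)\,\big(\phi_x\epsilon_{yz}+\phi_y\epsilon_{zx}+\phi_z\epsilon_{xy}\big),\qquad\phi_x=A(\ell_1,\eta_x),
\]
with some antisymmetric matrix $\epsilon$. This also holds for repeated arguments, where both sides are zero. Each of the three terms vanishes identically on the subspace
\[
\Big\{t\in\C^{S'}:\sum_xt_x\phi_x\xi_x=0\Big\},
\]
which has codimension at most three. This contradicts (b), and the criterion is proved.

\end{document}
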